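# The Minimax Distributionally Robust Instrumental Variables Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instrumental variables (IV) estimates are fragile when instruments are invalid or weak, or when errors are heteroskedastic. Qu and Kwon (2024) describe these failures by a Wasserstein ball and derive a square root ridge estimator, but their guarantees require valid, strong instruments. We determine which estimator is best when the data can come from anywhere in such a ball. It is limited information maximum likelihood (LIML), which uses a negative ridge penalty and does not depend on the radius. Consider the Gaussian model with known reduced form covariance and angular loss, with $n$ observations, $d$ instruments, $p$ endogenous variables and instrument strength $\kappa$. For all values of these quantities and every squared radius $\rho\le\kappa/(p+1)$, we prove that LIML is exactly minimax, admissible and best equivariant. We also find the exact radius at which it stops being best equivariant. For $p=1$ this solves the problem at every radius and gives exactly optimal fixed-length confidence intervals. Over the full nonparametric ball, a jackknife version attains the minimax risk up to a factor $1+o(1)$, however weak the instruments are. When $n\kappa/\sqrt d\to\infty$, that risk is asymptotic to $\rho/\kappa+p/(n\kappa)+pd/(n\kappa)^2$.

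## 1 Introduction

IV regression recovers a causal effect from confounded data, provided that the instruments move the endogenous variables and have no other route to the outcome. In applications these conditions are often in doubt. Instruments may be weak (Staiger and Stock, 1997), numerous (Bekker, 1994) or slightly invalid (Conley et al., 2012), and errors may be heteroskedastic (Hausman et al., 2012).

Distributional robustness offers one language for these failures. Rothenhäusler et al. (2021) and Jakobsen and Peters (2022) gave $k$-class estimators a worst-case interpretation. Qu and Kwon (2024) observed that invalidity, weakness and heteroskedasticity each move the law of $(X,Y)$ given $Z$ by a controlled Wasserstein distance. Minimizing the worst squared residual over a Wasserstein ball led them to the DRIVE estimator, which solves
$$\min_\beta\ \sqrt{\tfrac1n\|\Pi(\mathbf Y-\mathbf X\beta)\|^2}+\sqrt{\rho(1+\|\beta\|^2)}.\tag{1}$$
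Here $\Pi$ projects onto the instruments. They showed that this regularized two stage least squares (TSLS) estimator remains consistent for a fixed $\rho$ below the smallest eigenvalue of the first stage.

That guarantee assumes valid, strong instruments, so it leaves the motivating question open. *If the law of the data is only known to be within a given Wasserstein distance of a valid IV model, how accurately can the causal effect be estimated, and by which estimator?* Existing optimality theory treats the two main difficulties separately. Armstrong and Kolesár (2021) allow invalidity of order $n^{-1/2}$, with strong instruments. Chamberlain (2007) allows weak instruments, with exact validity and one endogenous variable.

In this paper, we treat both together and let the radius be of the same order as the instrument strength. Our first result is exact in finite samples. In the Gaussian model with direct effects of the instruments, LIML is minimax, and it has the smallest risk among equivariant estimators at every parameter value. This holds for all radii up to an explicit threshold, and the threshold is sharp for the second property. Knowing the radius is therefore of no value for estimation in this range. Uniqueness implies that DRIVE is strictly suboptimal. To our knowledge, this is the first exact optimality theorem for IV estimation with instruments that are both weak and invalid.

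Our second result covers the entire Wasserstein ball, which contains nonlinear, heteroskedastic and heavy-tailed departures from the model. We show that Gaussian models with direct effects are asymptotically least favorable, and that a jackknife version of LIML attains the minimax risk with the exact constant.

Section 2 sets up the problem. Sections 3 and 4 contain the finite sample and asymptotic theory, and Section 5 lists what remains open. Related works and all proofs are in the appendices.

**Notation.** We write $m=p+1$. Eigenvalues are in *increasing* order, $\lambda_1\le\dots\le\lambda_m$. Boldface matrices have the observations as rows. The norm $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\mathcal W_2$ is the 2-Wasserstein distance. We write $a_n\sim b_n$ if $a_n/b_n\to1$.

## 2 Background and Problem Formulation

### 2.1 IV Estimation under Distributional Uncertainty

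We observe independent vectors $W_i=(X_i^T,Y_i)^T\in\mathbb R^m$ with laws $\mathbb P_i$, for $i\le n$. The instruments $Z_i\in\mathbb R^d$ are fixed, $d\ge p$, and $\mathbf Z$ has full column rank. Put $\Pi=\mathbf Z(\mathbf Z^T\mathbf Z)^{-1}\mathbf Z^T$ and $\Sigma_Z=\mathbf Z^T\mathbf Z/n$.

A *valid model with effect $\beta$* is the collection of laws $\mathbb P_i^0$ of
$$W_i^0=(\gamma,\gamma\beta)^TZ_i+V_i,\qquad \mathbb EV_i=0,\quad \operatorname{Cov}(V_i)\preceq I,\quad \mathbb E\|V_i\|^4\le K.\tag{2}$$
Here $\gamma\in\mathbb R^{d\times p}$, and $K\ge m(m+2)$ is a fixed constant. We call the model homoskedastic if every $\operatorname{Cov}(V_i)=I$. A general reference covariance $\Omega$ reduces to $I$ by a triangular change of variables, which preserves the IV form. Distances are thus measured in the units of the reduced form errors. Section 4.2 treats unknown $\Omega$.

We represent the effect by the unit vector
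$$b=b(\beta)=(-\beta^T,1)^T/\sqrt{1+\|\beta\|^2},$$
and we measure instrument strength through
$$S=\tfrac1n\,\mathbb E[\mathbf W]^T\,\Pi\,\mathbb E[\mathbf W].$$
In a valid model $Sb=0$, and $\beta$ is identified when $\lambda_2(S)>0$. By interlacing, $\lambda_2(S)$ is at least the smallest eigenvalue of $\gamma^T\Sigma_Z\gamma$, which is the strength measure of Qu and Kwon.

For $\kappa>0$ and $\rho\ge0$, let $\mathcal P(\kappa,\rho)$ consist of all pairs $((\mathbb P_i)_{i\le n},\beta)$ such that
$$\lambda_2(S)\ge\kappa\quad\text{and}\quad\frac1n\sum_{i=1}^n\mathcal W_2^2(\mathbb P_i,\mathbb P_i^0)\le\rho\ \text{ for some valid model with effect }\beta.\tag{3}$$
As in (1), $\rho$ is a squared distance. Let $\mathcal P_0(\kappa,\rho)$ be the subclass in which the valid model can be taken homoskedastic. The observed laws in $\mathcal P_0$ may still be heteroskedastic, may have nonlinear means, and need only have two moments.

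**Example (Invalid Instruments).** Suppose that $W_i\sim\mathcal N(\Gamma^TZ_i,I)$ with $\Gamma=(\gamma,\gamma\beta+\eta)$, so the instruments have direct effects $\eta$. Replacing $\Gamma$ by $\Gamma(I-bb^T)$ gives a valid model at transport cost
$$b^TSb=\frac{\eta^T\Sigma_Z\eta}{1+\|\beta\|^2}.$$
By Jensen's inequality, no valid model with effect $\beta$ is closer. Let $\mathcal G(\kappa,\rho)$ be the class of these Gaussian models with $\lambda_2(S)\ge\kappa$ and $b^TSb\le\rho$. Then $\mathcal G\subset\mathcal P_0\subset\mathcal P$.

### 2.2 Loss Function and Estimators

The minimax squared error for $\beta$ is infinite, because arbitrarily distant values of $\beta$ can generate almost the same data. Following Chamberlain (2007), we use the angular loss
$$\ell(\hat b,b)=1-(\hat b^Tb)^2,\qquad \operatorname{Risk}(\hat b)=\mathbb E\,\ell(\hat b,b).$$
For $p=1$ it equals $(\hat\beta-\beta)^2/\{(1+\hat\beta^2)(1+\beta^2)\}$. In general it is locally the weighted squared error
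$$(\hat\beta-\beta)^T(I+\beta\beta^T)^{-1}(\hat\beta-\beta)/(1+\|\beta\|^2).$$
An estimator is any unit vector computed from the data, possibly with randomization. We write $\operatorname{Risk}^*(\mathcal C)$ for the minimax risk over a class $\mathcal C$. Competing estimators may use $\kappa$ and $\rho$.

With known covariance, the LIML estimator of Anderson and Rubin (1949) is
$$\hat b^{\rm L}=\arg\min_{\|b\|=1}b^T\mathbf W^T\Pi\mathbf Wb,\qquad \hat\beta^{\rm L}=(\mathbf X^T\Pi\mathbf X-\hat\nu I)^{-1}\mathbf X^T\Pi\mathbf Y,\tag{4}$$
where $\hat\nu=\lambda_1(\mathbf W^T\Pi\mathbf W)\ge0$. It is a ridge estimator with a nonpositive penalty.

LIML also has a transport interpretation. Its criterion, divided by $n$, is the least cost of moving the empirical law of the projected data onto the hyperplane $Y=X^T\beta$. DRIVE starts from the same empirical law and moves it in the least favorable direction.

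## 3 Finite Sample Theory

### 3.1 Exact Optimality of LIML

In the Gaussian model, a sufficient statistic is
$$R=(\mathbf Z^T\mathbf Z)^{-1/2}\mathbf Z^T\mathbf W=M+N\in\mathbb R^{d\times m},$$
where $M^TM=nS$ and $N$ has independent standard normal entries. The parameter is $(M,b)$. The problem is invariant under
$$(R,M,b)\mapsto(URO^T,UMO^T,Ob),\qquad U\in O(d),\ O\in O(m).$$
An estimator is *equivariant* if $\hat b(URO^T)=\pm O\hat b(R)$. LIML is equivariant. With Haar probability measures $dU$ and $dO$, define the average risk
$$\overline{\operatorname{Risk}}(\hat b;M,b)=\iint\operatorname{Risk}(\hat b;UMO^T,Ob)\,dU\,dO.$$
For an equivariant estimator this is simply the risk at $(M,b)$. We allow $b$ to be any unit vector. Directions with last coordinate zero form a null subset of each orbit, and by continuity they affect no worst-case risk.

**Theorem 3.1 (Exact Optimality).** *Let $S$ have eigenvalues $\lambda_1\le\dots\le\lambda_m$, and put*
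$$\rho^*(S)=\lambda_1+\min_{2\le j\le m}\frac{\lambda_j-\lambda_1}{j}.$$

1. *If $b^TSb\le\rho^*(S)$, then every estimator satisfies*
$$\overline{\operatorname{Risk}}(\hat b;M,b)\ge\operatorname{Risk}(\hat b^{\rm L};M,b).$$
*If $b^TSb<\rho^*(S)$, equality holds only when $\hat b=\pm\hat b^{\rm L}$ almost surely.*
2. *If the eigenvalues are distinct and $\rho>\rho^*(S)$, then there is a $b$ with $b^TSb\le\rho$ at which another equivariant estimator has strictly smaller risk than LIML.*

Since $\rho^*(S)\ge\lambda_2/(p+1)$, the theorem has the following consequences.

**Corollary 3.2 (Minimaxity).** *For all $n\ge d\ge p\ge1$ and all $\kappa>0$:*

1. *If $\rho\le\kappa/(p+1)$, then LIML is minimax and admissible over $\mathcal G(\kappa,\rho)$. It is also minimax over every nonempty subclass defined by restricting the eigenvalues of $S$.*
2. *If $\rho<\kappa/(p+1)$ and the eigenvalues are restricted to a compact set, then LIML is the only minimax estimator.*
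3. *If $\rho\ge p\kappa/(p+1)$, then the minimax risk over $\mathcal G$, $\mathcal P_0$ and $\mathcal P$ is $p/(p+1)$, the risk of a uniformly random guess.*

For $p=1$ the two thresholds coincide. At every radius, either LIML is minimax or the data are useless in the worst case.

DRIVE never has a larger norm than TSLS, whatever rule selects its penalty. When $d>p$, LIML almost surely has a strictly larger norm than TSLS, by (4). So in over-identified models, both DRIVE and TSLS have strictly larger average risk than LIML on every orbit with $b^TSb<\rho^*(S)$.

We briefly explain the proof. With invalid instruments, $b$ need not be an eigenvector of $S$. It spreads weights $f_j=(b^Tv_j)^2$ over the eigenvectors $v_j$, and these weights need not be monotone in $j$. We add the noise $N$ gradually, as a Brownian motion. The weights then evolve by a random walk on the eigenvalue labels. We show that this walk preserves the property that the running means $(f_1+\dots+f_j)/j$ are nonincreasing. That property keeps the largest weight on the bottom eigenvector, which is the one LIML selects.

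### 3.2 Other Losses and Confidence Intervals

With one endogenous variable, optimality extends to other losses. Let $\theta(\hat b,b)\in[0,\pi/2]$ be the angle between the lines spanned by $\hat b$ and $b$.

**Theorem 3.3.** *Let $p=1$, $\rho\le\kappa/2$ and $\phi_0=\arcsin\sqrt{\rho/\kappa}$. LIML minimizes the average risk on every orbit in $\mathcal G(\kappa,\rho)$, and is therefore minimax, under each of the losses*
$$\theta(\hat b,b)\qquad\text{and}\qquad\mathbb 1\{\theta(\hat b,b)>c\},\quad\phi_0\le c\le\pi/2-\phi_0.$$

For such $c$, the confidence arc of half-width $c$ centered at LIML has the highest worst-case coverage among all arcs of that length. This is an IV counterpart of the exact robust confidence limits of Huber (1968). For $c<\phi_0$ no arc has worst-case coverage above $1/2$, because two effects at angle $2\phi_0$ generate the same data.

## 4 Asymptotic Theory over the Full Wasserstein Ball

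### 4.1 The Minimax Risk

Outside the Gaussian model, heteroskedasticity can bias LIML through the diagonal of $\Pi$. We remove that diagonal, following Angrist et al. (1999) and Hausman et al. (2012):
$$J=\Pi-\operatorname{diag}(\Pi_{11},\dots,\Pi_{nn}),\qquad Q=\mathbf W^TJ\mathbf W,\qquad\hat b^{\rm J}=\arg\min_{\|b\|=1}b^TQb.$$
This estimator has no tuning parameter.

We consider sequences in which $p$ and $K$ are fixed and the maximal leverage $h=\max_i\Pi_{ii}$ tends to zero. The quantities $d$, $\kappa$ and $\rho$ may otherwise depend on $n$ in any way. Define
$$\tau=\frac\rho\kappa+\frac{p}{n\kappa}+\frac{pd}{(n\kappa)^2}.$$

**Theorem 4.1 (Asymptotically Exact Minimaxity).**

1. *If $\rho\le\kappa/(p+1)$, then, with no condition on instrument strength,*
$$\sup_{\mathcal P_0}\operatorname{Risk}(\hat b^{\rm J})\sim\operatorname{Risk}^*(\mathcal P_0)\sim\operatorname{Risk}^*(\mathcal G).$$
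2. *If $n\kappa/\sqrt d\to\infty$ and $\rho\le p\kappa/(p+1)$, then*
$$\sup_{\mathcal P}\operatorname{Risk}(\hat b^{\rm J})\sim\operatorname{Risk}^*(\mathcal P)\sim\operatorname{Risk}^*(\mathcal G)\sim\tau.$$
3. *The minimax risk over each of the three classes tends to zero if and only if $\tau\to0$. In that case it remains asymptotic to $\tau$ when $\beta$ is restricted to any fixed nonempty open set.*

The three terms of $\tau$ are the costs of misspecification, of sampling noise, and of learning a weak first stage from many instruments. The last two are familiar from the many-instrument variance of LIML. The first two parts show that an adversary gains nothing asymptotically by spending its budget on heteroskedasticity, nonlinearity or heavy tails.

Part 2 and Corollary 3.2 together cover every radius, including radii that do not vanish. Part 3 shows that the lower bound is not caused by very large values of $\beta$.

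The gap to DRIVE can be large. Take $\rho=0$ and $\sqrt d\ll n\kappa\ll d$, with a Gaussian model in which $S=\kappa(I-bb^T)$ and $\beta\ne0$ is fixed. Then $\mathbf W^T\Pi\mathbf W/d\to_pI$, so TSLS converges to zero. Hence so does DRIVE, with any penalty, although the minimax risk tends to zero.

### 4.2 Unknown Error Covariance

**Corollary 4.2.** *Let $\hat\Omega$ be a random symmetric matrix with eigenvalues in a fixed compact subset of $(0,\infty)$. Suppose that $\hat\Omega\to_pI$ uniformly over the class considered. Then the upper bounds in Theorem 4.1 hold for the minimizer of $b^TQb/b^T\hat\Omega b$. If $\rho\to0$, the residual covariance $\mathbf W^T(I-\Pi)\mathbf W/n$ converges to $I$ in probability, uniformly over $\mathcal P_0$.*

The ratio in the corollary is unchanged by a linear change of variables. So suppose $\Omega$ is unknown, with eigenvalues in a known compact subinterval of $(0,\infty)$. One can clip the eigenvalues of the residual covariance to that interval and work in the original units. When $\rho\to0$, the resulting estimator does asymptotically as well over $\mathcal P_0$ as any estimator that knows $\Omega$, $\kappa$ and $\rho$, in both ranges of Theorem 4.1. The ratio $\rho/\kappa$ need not vanish.

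## 5 Concluding Remarks

Within a Wasserstein ball, robust estimation of a causal effect calls for LIML and its jackknife version. The radius determines the attainable accuracy, but over the ranges above it does not affect the choice of estimator.

Our results have two limitations. First, the loss is angular, and the transport cost is measured in the units of the reference covariance. Other losses or costs can favor other estimators. Second, for $p\ge2$ and $\kappa/(p+1)<\rho<p\kappa/(p+1)$, we have proved minimaxity only asymptotically, when $n\kappa/\sqrt d\to\infty$. In that range LIML is no longer uniformly best equivariant, and we do not know whether it is still exactly minimax.

## Appendix A. Related Works

### A.1 Decision Theory for IV Estimation

The closest work is Chamberlain (2007). He proved that LIML is Bayes and minimax when $p=1$ and $\rho=0$. We take the loss, the group and the invariant prior from that paper.

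With many valid instruments, efficiency of LIML is studied by Chioda and Jansson (2009) and Anderson et al. (2010). The strength threshold $\sqrt d$ appears in Chao and Swanson (2005) and Mikusheva and Sun (2022). Andrews and Mikusheva (2022, 2026) prove inadmissibility of GMM and TSLS under convex losses. Our action space is projective space, so their results do not conflict with Corollary 3.2. If direct effects are known to be orthogonal to the first stage, other estimators can beat LIML (Kolesár et al., 2015). We restrict only their size.

### A.2 Optimal Estimation under Misspecification

Kitamura et al. (2013), Armstrong and Kolesár (2021) and Bonhomme and Weidner (2022) obtain asymptotic optimality over shrinking neighborhoods. Under Wasserstein perturbations, Chao and Dobriban (2023) find exact minimax risks in location and regression problems, and Nietert and Kuhn (2026) find minimax regret rates for regression. These two papers do not treat endogeneity. Projecting the data onto the model is a classical route to robustness (Donoho and Liu, 1988). Schennach and Starck (2026) develop a transport version for moment models.

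### A.3 Eigenvectors of Random Matrices

Invariant priors for subspace estimation are used by Besson et al. (2011) and Wahl (2020). The eigenvector diffusion behind Lemma B.2 is due to Bru (1989). Equation (5) below is a form of the one-particle eigenvector moment flow of Bourgade and Yau (2017), which we rederive for completeness. What we add is the invariant cone of Lemma B.1, which handles a target that is not an eigenvector.

## Appendix B. Proofs

### B.1 An Invariant Cone

For $z\in\mathbb R^m$ and $1\le q<m$, let $w_q(z)=\sum_{l\le q}(z_l-z_{q+1})$. Define the closed convex cone
$$\mathcal K=\{z:\ w_q(z)\ge0\text{ for all }q\}.$$
Equivalently, the running means of $z$ are nonincreasing. The cone contains every nonincreasing vector, and every $z\in\mathcal K$ has $z_1=\max_jz_j$.

**Lemma B.1.** *Let $0\le x_1<\dots<x_m$, and put*
$$c_{ij}=\frac{x_i+x_j}{(x_i-x_j)^2},\qquad(Lz)_i=\sum_{j\ne i}c_{ij}(z_j-z_i).$$
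*Then $e^{tL}\mathcal K\subset\mathcal K$ for all $t\ge0$.*

*Proof.* Suppose that $z\in\mathcal K$ and $w_q(z)=0$. We first show that $w_q(Lz)\ge0$.

Subtract a constant so that $z_{q+1}=0$, and let $F_l=z_1+\dots+z_l$. Then $F_q=0$. The running means are nonincreasing, so $F_l\ge0$ for $l\le q$ and $z_j\le0$ for $j>q$.

For $l<j$, the rate $c_{lj}$ increases with $l$. Summation by parts therefore gives, for $j>q$,
$$\zeta_j:=\sum_{l\le q}c_{lj}z_l=\sum_{l<q}F_l(c_{lj}-c_{l+1,j})\le0.$$
In $\sum_{l\le q}(Lz)_l$, the terms with both indices at most $q$ cancel. Hence
$$w_q(Lz)=-\sum_{j>q}\zeta_j-q\zeta_{q+1}+\sum_{j>q+1}z_j\sum_{l\le q}(c_{lj}-c_{q+1,j})\ge0.$$

The linear map $w:\mathbb R^m\to\mathbb R^{m-1}$ is onto, and its kernel consists of the constant vectors. Since $L$ annihilates constants, $wL=L'w$ for some matrix $L'$. Apply the inequality above to vectors $z$ for which $w(z)$ is a coordinate vector. It shows that the off-diagonal entries of $L'$ are nonnegative. Thus $e^{tL'}$ has nonnegative entries, and $we^{tL}=e^{tL'}w$ proves the lemma. ∎

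Let $\mathcal O$ be the open set of $d\times m$ matrices $R$ for which $R^TR$ has distinct eigenvalues $x_1<\dots<x_m$. Its complement is null, because $d\ge m-1$. For $R\in\mathcal O$, let $P_j(R)$ be the eigenprojections of $R^TR$, and let $L(R)$ be the matrix of Lemma B.1.

**Lemma B.2.** *Let $f\in\mathcal K$. Let $\pi\ge0$ be smooth, compactly supported in $\mathcal O$, and invariant under $R\mapsto URO^T$. Put $F=\pi\sum_jf_jP_j$. Then for every $R\in\mathcal O$,*
$$\mathbb EF(R+N)=\sum_ja_jP_j(R)\quad\text{for some }a\in\mathcal K.$$

*Proof.* Let $B_t$ be a standard Brownian motion in $\mathbb R^{d\times m}$. The function $u(t,R)=\mathbb EF(R+B_t)$ is smooth and bounded. It satisfies $\partial_tu=\frac12\Delta u$ and $u(t,URO^T)=Ou(t,R)O^T$.

For $O=I-2P_j(R)$, the matrices $RO^T$ and $R$ have the same Gram matrix, so $RO^T=UR$ for some orthogonal $U$. Hence $u(t,R)$ commutes with every $P_j(R)$. We can therefore write $u=\sum_ja_j(t,R)P_j(R)$ on $\mathcal O$, with smooth bounded coefficients.

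*An equation for $a$.* Write $P_i=v_iv_i^T$ locally. For $j\ne i$, the derivative in a direction $E$ satisfies
$$v_j^T\partial_Ev_i=\frac{\langle E,\ Rv_iv_j^T+Rv_jv_i^T\rangle}{x_i-x_j}.$$
Summing the squares over an orthonormal basis of directions gives $\operatorname{Tr}(P_j\,\frac12\Delta P_i)=c_{ij}$. Since $\operatorname{Tr}P_i=1$, it follows that $\operatorname{Tr}(P_i\,\frac12\Delta P_i)=-\sum_{j\ne i}c_{ij}$. Also $\operatorname{Tr}(P_j\,\partial_EP_i)=0$ for all $i,j$. Taking the trace of the heat equation against each $P_j$ yields
$$\partial_ta=\tfrac12\Delta a+L(R)a.\tag{5}$$

*The path $R_t=R+B_t$ stays in $\mathcal O$.* Put $g_i=\sum_{j\ne i}(x_i-x_j)^{-1}$. Eigenvalue perturbation gives
$$\nabla x_i\cdot\nabla x_j=4x_i\mathbb 1\{i=j\},\qquad\tfrac12\Delta x_i=d+\sum_{j\ne i}\frac{x_i+x_j}{x_i-x_j}=d-p+2x_ig_i.$$
Since $\sum_ig_i=0$,
$$\tfrac12\Delta\sum_{i<j}\log(x_j-x_i)=2\sum_{i,j,l\text{ distinct}}\frac{x_i}{(x_i-x_j)(x_i-x_l)}=0.$$
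The last sum vanishes on each unordered triple. So $\sum_{i<j}\log(x_j-x_i)$ is a continuous local martingale until the path leaves $\mathcal O$. At a finite exit time it would tend to $-\infty$, which a time-changed Brownian motion cannot do. (This is McKean's argument.)

*Conclusion.* Let $\Phi_t$ solve $\dot\Phi_t=\Phi_tL(R_t)$ with $\Phi_0=I$. It is a limit of products of matrices $e^{\delta L(R_s)}$. It is therefore a stochastic matrix, and by Lemma B.1 it maps $\mathcal K$ into itself. By (5) and Itô's formula, $\Phi_t\,a(1-t,R_t)$ is a bounded local martingale. Thus
$$a(1,R)=\mathbb E[\pi(R_1)\Phi_1f]\in\mathcal K.\qquad∎$$

The *orbit prior* of $(M,b)$ is the law of $(UMO^T,Ob)$ under Haar measure.

**Proposition B.3.** *Let $v_1,\dots,v_m$ be orthonormal eigenvectors of $S$, ordered by increasing eigenvalue, and let $f_j=(b^Tv_j)^2$. If $f\in\mathcal K$, then LIML minimizes the posterior expected loss under the orbit prior at every $R\in\mathcal O$.*

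*Proof.* Let $\varphi$ be the density of $N$, and define
$$H(R)=\iint Obb^TO^T\,\varphi(R-UMO^T)\,dU\,dO.$$
The posterior expected loss of an action $\hat b$ is $1-\hat b^TH\hat b/\operatorname{Tr}H$.

As in Lemma B.2, $M(I-2v_jv_j^T)=U_jM$ for some orthogonal $U_j$. By invariance of Haar measure, changing the sign of any coordinate $b^Tv_j$ leaves $H$ unchanged. Averaging over all sign changes gives
$$H(R)=\iint O\Big(\sum_jf_jv_jv_j^T\Big)O^T\,\varphi(R-UMO^T)\,dU\,dO.\tag{6}$$

Suppose first that $M\in\mathcal O$. Let $\chi$ be a smooth probability density supported near $M$, and put $\pi(M')=\iint\chi(U^TM'O)\,dU\,dO$. For this $\pi$, the expectation in Lemma B.2 is the average of (6) over $M'\sim\chi$, with $M'$ and $P_j(M')$ in place of $M$ and $v_jv_j^T$. Let $\chi$ shrink to the point $M$. Since $\mathcal K$ is closed, $H(R)=\sum_ja_jP_j(R)$ with $a\in\mathcal K$.

If $M\notin\mathcal O$, separate its singular values slightly while keeping the $v_j$ and their order. The same conclusion follows by continuity of (6).

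In both cases $a_1=\max_ja_j$, so the bottom eigenvector of $R^TR$ is an optimal action. ∎

### B.2 Proof of Theorem 3.1

*Optimality.* If $\lambda_2=\lambda_1$, then $\rho^*(S)=\lambda_1$ and we may take $v_1=b$, so $f\in\mathcal K$. Otherwise, for $2\le j\le m$,
$$\sum_{l\ge j}f_l\le\frac{b^TSb-\lambda_1}{\lambda_j-\lambda_1}\le\frac1j.$$
Hence $f_j\le1/j\le(f_1+\dots+f_{j-1})/(j-1)$, and again $f\in\mathcal K$. Proposition B.3 gives the inequality.

*Uniqueness.* Suppose that $b^TSb<\rho^*(S)$. Then
$$b^TSb<\lambda_1+\frac{\lambda_m-\lambda_1}{m}\le\frac{\operatorname{Tr}S}{m}.$$
It suffices to show that $a_1(R)\ne a_j(R)$ almost surely for each $j\ge2$. These coefficients depend only on the singular values of $R$, so take $R^TR=\operatorname{diag}(x)$. Up to a common positive factor, $a_j$ equals
$$\tilde a_j=\iint(o_j^Tb)^2\exp\{\operatorname{Tr}(R^TUMO^T)\}\,dU\,dO,$$
where $o_j^T$ is row $j$ of $O$. This is an analytic function of the singular values.

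Expand the exponential. Odd powers integrate to zero over $U$, and the square of the exponent integrates to $\frac nd\sum_lx_l\,o_l^TSo_l$. Moreover,
$$\mathbb E[(o_j^Tb)^2o_j^TSo_j]=\frac{\operatorname{Tr}S+2b^TSb}{m(m+2)},\qquad\sum_l\mathbb E[(o_j^Tb)^2o_l^TSo_l]=\frac{\operatorname{Tr}S}m,$$
and the terms with $l\ne j$ are equal. Therefore
$$\tilde a_1-\tilde a_j=\frac{n(x_j-x_1)(\operatorname{Tr}S/m-b^TSb)}{d(m-1)(m+2)}+O(\|R\|^4).$$
This analytic function is not identically zero, so its zero set is null.

*Sharpness.* Let $q$ attain the minimum in $\rho^*(S)$. Choose $t\in(1/q,1)$ with $\lambda_1+t(\lambda_q-\lambda_1)\le\rho$, and put
$$b=\sqrt{1-t}\,v_1+\sqrt t\,v_q,\qquad R_0=M\sum_{j\ge q}v_jv_j^T.$$
Condition on $R=\alpha R_0$ and let $\alpha\to\infty$. The posterior law of $M'=UMO^T$ concentrates on the points of the orbit closest to $R_0$ in Frobenius norm. By the Eckart–Young theorem, $R_0$ is the truncated singular value decomposition of each such point. They therefore satisfy $P_j(M')=v_jv_j^T$ for all $j\ge q$.

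Let $\bar H=H/\operatorname{Tr}H$. By (6), $v_q^T\bar Hv_q\to t$. On the null space of $R_0$, which has dimension $q-1$, equivariance makes $\bar H$ a multiple of the identity. That multiple tends to $(1-t)/(q-1)<t$.

Fix a large $\alpha$. For $R$ near $\alpha R_0$, LIML lies near this null space. So on an open set it fails to minimize the posterior loss. The rule that selects the first eigenvector maximizing $a_j(R)$ is Bayes and equivariant, and it has strictly smaller risk. ∎

### B.3 Proof of Corollary 3.2

Each class in part 1 is a union of orbits on which $b^TSb\le\rho^*(S)$. The maximal risk of any estimator is at least its average risk on each orbit, and hence at least the risk of LIML on each orbit. This proves minimaxity. An estimator that dominated LIML would be Bayes on an orbit with $Sb=0$, so it would equal LIML almost surely. This proves admissibility.

In part 2, the risk of LIML is continuous and attains its maximum on some orbit. Every minimax estimator is Bayes on that orbit, so uniqueness applies.

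For part 3, take $S=\kappa(I-v_1v_1^T)$ and $b=m^{-1/2}\sum_jv_j$, so that $b^TSb=p\kappa/m$. By (6), $H$ is a multiple of the identity. Every estimator then has average risk $p/m$. A uniformly random guess has this risk at every parameter value. ∎

### B.4 Proof of Theorem 3.3

Identify lines with points of $\mathbb R/\pi\mathbb Z$, place $\hat b^{\rm L}$ at $0$, and write $|t|$ for the distance to $0$. Under the orbit prior, the position $t$ of $Ov_1$ has posterior density
$$g(t)\propto\int\exp(\alpha_1U_{11}+\alpha_2U_{22})\,dU,$$
where $\alpha_1\ge\alpha_2$ are the two leading singular values of $MO^TR^T$. For $d=1$ the integral is $\cosh\alpha_1$.

The product $\alpha_1\alpha_2$ does not depend on $t$, and $\alpha_1^2+\alpha_2^2$ is a nondecreasing affine function of $\cos^2t$. So both $\alpha_1+\alpha_2$ and $\alpha_1-\alpha_2$ are nonincreasing in $|t|$. The law of $(U_{11}+U_{22},\,U_{11}-U_{22})$ is invariant under a sign change of either coordinate. The integral therefore equals
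$$\mathbb E\Big[\cosh\Big(\tfrac{\alpha_1+\alpha_2}2(U_{11}+U_{22})\Big)\cosh\Big(\tfrac{\alpha_1-\alpha_2}2(U_{11}-U_{22})\Big)\Big].$$
Hence $g$ is even and nonincreasing in $|t|$.

Let $\phi=\theta(b,v_1)$. Since $\sin^2\phi\le b^TSb/\lambda_2$, we have $\phi\le\phi_0\le\pi/4$. Given $t$, the target is at $t+\phi$ or $t-\phi$ with equal probability. For a loss $\psi(\theta)$, the posterior loss of an action $a$ is thus
$$\int\bar\psi(t-a)g(t)\,dt,\qquad\bar\psi(t)=\tfrac12\{\psi(|t+\phi|)+\psi(|t-\phi|)\}.$$
For the two losses in the theorem, $\bar\psi(t)$ equals, almost everywhere,
$$\operatorname{median}(\phi,\ |t|,\ \pi/2-\phi)\qquad\text{and}\qquad\tfrac12\mathbb 1\{|t|>c-\phi\}+\tfrac12\mathbb 1\{|t|>c+\phi\}.$$
Both are nondecreasing in $|t|$, so their sublevel sets are centered arcs. Among arcs of a given length, the centered one has the largest mass under $g$. Hence $a=0$ is optimal. ∎

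### B.5 Proof of Theorem 4.1

Put
$$k=n\kappa,\qquad r=n\rho,\qquad A=nS,\qquad s=k+\sqrt d,\qquad D=A+sI.$$
Constants $C$ depend only on $p$ and $K$. In Steps 1–4 we have $r\le pk/m$. We may pass to subsequences throughout, and for upper bounds it suffices to treat an arbitrary sequence of models.

**Step 1: Moment bounds.** Use optimal couplings in (3), independently across $i$, to write
$$\mathbf W=\mu+\mathbf V+\mathbf E,\qquad\mu=\mathbf Z(\gamma,\gamma\beta)+\boldsymbol\Delta.$$
Here $\boldsymbol\Delta$ is deterministic, the pairs $(V_i,E_i)$ are independent and centered, and $\|\boldsymbol\Delta\|_F^2+\mathbb E\|\mathbf E\|_F^2\le r$. Since $A=\mu^T\Pi\mu$,
$$b^TAb\le\|\mu b\|^2\le r,\qquad\mu^T\mu\preceq A+rI\preceq D.\tag{7}$$
The matrix $J$ has zero diagonal, and
$$\|J\|\le1,\qquad|J_{ij}|\le h,\qquad\sum_jJ_{ij}^2\le\Pi_{ii}\le h,\qquad\|J\|_F^2\le d.$$

Decompose $Q=\mu^TJ\mu+Q_V+Q_E$, where
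$$Q_V=\mu^TJ\mathbf V+\mathbf V^TJ\mu+\mathbf V^TJ\mathbf V$$
and $Q_E$ collects the terms containing $\mathbf E$. Let $\Xi$, $\Xi_V$ and $\Xi_E$ be $Q-A$, $Q_V$ and $Q_E$, each multiplied on both sides by $D^{-1/2}$. By (7), $\|\Xi-\Xi_V-\Xi_E\|\le h$. We claim that
$$\mathbb E\|\Xi_V\|^4\le C\Big(\frac1s+\frac d{s^2}\Big)^2,\qquad\mathbb E\|\Xi_E\|^2\le\frac{Chr}s.\tag{8}$$

For martingale differences $y_i$, the Burkholder and Minkowski inequalities give $\|\sum y_i\|_{L^4}^2\le C\sum\|y_i\|_{L^4}^2$. Apply this once to the linear terms of $Q_V$, using $\|J\mu D^{-1/2}\|_F^2\le m$. Apply it twice to the quadratic term, using $\|J\|_F^2\le d$. This gives the first bound.

For the second, each row of $J\mu D^{-1/2}$ has squared norm at most $h$, so the terms pairing $\mu$ with $\mathbf E$ contribute at most $Chr/s$. In the remaining terms, summands indexed by different unordered pairs are orthogonal. This gives $\mathbb E\|\mathbf V^TJ\mathbf E\|_F^2\le2mhr$ and $\mathbb E\|\mathbf E^TJ\mathbf E\|_F^2\le2h^2r^2$. Dividing by $s^2$ and using $s\ge\max(1,r)$ proves (8).

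**Step 2: Upper bound when $k/\sqrt d\to\infty$.** Now $s\sim k$ and $\|\Xi\|\to_p0$. For every unit vector $x$,
$$|x^T(Q-A)x|\le\|\Xi\|(x^TAx+s).\tag{9}$$

*Case $r/k\to c>0$.* Let $v_1$ be the bottom eigenvector of $A$. Comparing $\hat b^{\rm J}$ with $v_1$ in (9) gives $(\hat b^{\rm J})^TA\hat b^{\rm J}\le\lambda_1(A)+o_p(k)$. The gap $\lambda_2(A)-\lambda_1(A)$ is at least $k-r\ge k/m$, so $\ell(\hat b^{\rm J},v_1)\to_p0$. Also $\ell(v_1,b)\le b^TAb/\lambda_2(A)\le r/k$. The risk is therefore at most $c+o(1)\sim\tau$.

*Case $r/k\to0$.* Let the columns of $B$ be an orthonormal basis of $b^\perp$, and put $T=B^TAB$. For unit $x\perp b$ we have $x^TAx+b^TAb\ge\lambda_1(A)+\lambda_2(A)\ge k$. Hence $T\succeq(k-r)I$.

Write $\hat b^{\rm J}=\alpha b+By$, so the loss is $\|y\|^2$. The eigenvector equation gives
$$(B^TQB-\lambda_1(Q)I)\,y=-\alpha B^TQb.$$
Fix a small $\varepsilon>0$. On the event $\|\Xi\|\le\varepsilon$, (9) gives
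$$B^TQB\succeq(1-\varepsilon)T-\varepsilon sI,\qquad\lambda_1(Q)\le b^TQb\le r+\varepsilon(r+s).$$
For large $n$ it follows that $B^TQB-\lambda_1(Q)I\succeq(1-4\varepsilon)T$. Therefore
$$\|y\|^2\le\frac{\|g\|^2}{(1-4\varepsilon)^2(k-r)},\qquad g=T^{-1/2}B^TQb.\tag{10}$$
By (8) and Markov's inequality, the complementary event has probability $o(\tau)$.

Let $G=\mu BT^{-1/2}$. By (7), $\|G\|\le1+o(1)$. We have
$$g=G^TJ\mu b+G^TJ\mathbf Vb+T^{-1/2}B^T\mathbf V^TJ\mathbf Vb+T^{-1/2}B^T(\mathbf V^TJ\mu+Q_E)b.$$
The first three terms are orthogonal in $L^2$. The first has squared norm at most $(1+o(1))r$. The second has second moment at most $\|JG\|_F^2\le(1+o(1))p$.

For the third, take a unit $x\perp b$ and put $\Theta=xb^T+bx^T$. Since $\operatorname{Cov}(V_i)\preceq I$,
$$\mathbb E(x^T\mathbf V^TJ\mathbf Vb)^2=\sum_{i<j}J_{ij}^2\,\mathbb E(V_i^T\Theta V_j)^2\le\sum_{i<j}J_{ij}^2\operatorname{Tr}\Theta^2\le d.$$
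So the third term has second moment at most $pd/(k-r)$. By (7) and (8), the last term has second moment $O(r/k+hr)=o(k\tau)$.

Altogether $\mathbb E\|g\|^2\le(1+o(1))(r+p+pd/k)=(1+o(1))k\tau$. Substituting in (10) and letting $\varepsilon\downarrow0$ bounds the risk by $(1+o(1))\tau$.

**Step 3: Lower bound.** In $\mathcal G$, take $A=k(I-v_1v_1^T)$ and $(b^Tv_1)^2=1-t$, where $t=r/k\le p/m$. The other eigenvectors can be chosen so that $f=(1-t,t/p,\dots,t/p)$. This vector is nonincreasing, so LIML is Bayes by Proposition B.3.

Let $e=\mathbb E\,\ell(\hat b^{\rm L},v_1)$. By symmetry, the mean of $\hat b^{\rm L}(\hat b^{\rm L})^T$ is $(1-e)v_1v_1^T+\frac ep(I-v_1v_1^T)$. Hence
$$\operatorname{Risk}^*(\mathcal G)\ge\operatorname{Risk}(\hat b^{\rm L})=t+e\,(1-tm/p)\ge t.\tag{11}$$

Now suppose $k/\sqrt d\to\infty$. In the eigenbasis of $A$, write $R=(R_1,R_2)$ with $R_1\sim\mathcal N(0,I_d)$, and write $\hat b^{\rm L}=(\alpha,y^T)^T$. Then
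$$(R_2^TR_2-\lambda_1(R^TR)I)\,y=-\alpha R_2^TR_1.$$
Gaussian moment bounds give
$$\mathbb E\|R^TR-A-dI\|^4\le C(k+d)^2=o(k^4).\tag{12}$$
So $|\alpha|\to_p1$, $\lambda_1(R^TR)=d+o_p(k)$, and $R_2^TR_2=(k+d)I+o_p(k)$. Given $R_2$, the vector $R_2^TR_1$ is $\mathcal N(0,R_2^TR_2)$. It follows that $k^2\|y\|^2/(k+d)\to_d\chi^2_p$, and Fatou's lemma gives $e\ge(1-o(1))p(k+d)/k^2$.

If $t\to0$, then (11) is at least $(1-o(1))\tau$. If $t$ has a positive limit, then $t\sim\tau$. Together with Step 2, this proves part 2. It also proves part 1 when $k/\sqrt d\to\infty$.

**Step 4: Weak instruments, $k=O(\sqrt d)$.** Take a sequence of models in $\mathcal P_0$. Pair each with the model in $\mathcal G$ that has the same $A$ and $b$. We can realize its statistic as $R^TR=(\mu+\mathbf V')^T\Pi(\mu+\mathbf V')$, with $\mathbf V'$ standard Gaussian. Put $Q'=R^TR-dI$ and $\Xi'=D^{-1/2}(Q'-A)D^{-1/2}$.

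*The matrices $\Xi$ and $\Xi'$ have the same limit laws.* We use Lindeberg's replacement method, as in Rotar' (1979). The matrix $\Xi_V$ is affine in each $V_i$. By the inequality used for (8), the part that depends on $V_i$ has third absolute moment at most $Cu_i^{3/2}$, where
$$u_i=\frac{\|\text{row }i\text{ of }J\mu D^{-1/2}\|^2}{s}+\frac{\Pi_{ii}}{s^2},\qquad\max_iu_i\le2h,\qquad\sum_iu_i\le m+1.$$
The same bound holds after any of the $V_j$ are replaced by $V_j'$. The vectors $V_i$ and $V_i'$ have the same first two moments. By Taylor's theorem, replacing them one at a time changes the expectation of a smooth test function with bounded derivatives by $O(\sum_iu_i^{3/2})=O(\sqrt h)$. After the replacement,
$$Q'-A-Q_{V'}=\sum_i\Pi_{ii}(\mu_iV_i'^T+V_i'\mu_i^T+V_i'V_i'^T-I).$$
Multiplied on both sides by $D^{-1/2}$, this has second moment $O(h)$. By (8), $\Xi$ is tight and $\Xi-\Xi_V\to_p0$. This proves the claim.

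*The estimators have the same limit laws.* Work in the eigenbasis of $A$. Pass to a subsequence along which:

- $\Xi$ and $\Xi'$ converge in law to $\Xi_\infty$;
- $b$ and $\sqrt d/s$ converge, and $\Lambda_n=sD^{-1}$ converges to a diagonal matrix $\Lambda$;
- $d$ is either constant or tends to infinity.

The positive entries of $\Lambda$ are its first $m_1$ diagonal entries, and $m_1\ge1$ because $\lambda_1(A)\le r\le s$. Partition all matrices accordingly. With $\lambda_i=\lambda_i(A)$,
$$\Xi'_{ij}=O_p\bigg(\frac{\sqrt{\lambda_i}+\sqrt{\lambda_j}+\sqrt d}{\sqrt{(\lambda_i+s)(\lambda_j+s)}}\bigg).\tag{13}$$
In particular $(\Xi_\infty)_{22}=0$.

By Skorokhod representation, we may assume that $\Xi\to\Xi_\infty$ almost surely. For a sufficiently large random $c$, the matrix $I+(c-1)\Lambda+\Xi_\infty$ is positive definite. Then
$$(Q/s+cI)^{-1}=\Lambda_n^{1/2}\{I+(c-1)\Lambda_n+\Xi\}^{-1}\Lambda_n^{1/2}\ \to\ \operatorname{diag}\big((\Sigma+cI)^{-1},0\big).$$
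Here $\Sigma$ is the limit of the Schur complement $(Q_{11}-Q_{12}Q_{22}^{-1}Q_{21})/s$, and it is a fixed function of $\Xi_\infty$. If $\Sigma$ has distinct eigenvalues, then $\hat b^{\rm J}$ converges, up to sign, to the bottom eigenvector of $\Sigma$ padded with zeros. The same argument applies to $Q'$ and $\hat b^{\rm L}$.

We can compute the law of $\Sigma$ from $Q'$.

- If $d\to\infty$, then $\Xi'_{12}\to_p0$ by (13). The central limit theorem shows that $\Sigma$ is a constant plus a nondegenerate Gaussian symmetric matrix.
- If $d$ is constant, rotate the rows of $R$ so that the nonzero columns of $M$ lie along fixed coordinate axes. With $R=(R_1,R_2)$ partitioned as above, $R_2(R_2^TR_2-dI)^{-1}R_2^T$ converges to a fixed projection of rank $m-m_1$. So $\Sigma$ is, up to scale and a multiple of $I$, the Gram matrix of a matrix with independent Gaussian entries, $m_1$ columns and $d-m+m_1\ge m_1-1$ rows.

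In both cases the eigenvalues are almost surely distinct. The loss is bounded, so the risks of $\hat b^{\rm J}$ and $\hat b^{\rm L}$ in the paired models differ by $o(1)$. When $\rho\le\kappa/m$, Corollary 3.2 now gives
$$\sup_{\mathcal P_0}\operatorname{Risk}(\hat b^{\rm J})\le\operatorname{Risk}^*(\mathcal G)+o(1).$$

*The minimax risk is bounded away from zero.* Take $A=k(I-bb^T)$, where LIML is Bayes. Then $m_1=m$, and the $(1,2)$ entry of $\Sigma$ is almost surely nonzero. So $b$ is not an eigenvector of $\Sigma$, and the limiting risk is positive. This completes the proof of part 1.

**Step 5: Part 3.** If $\tau\not\to0$, then along a subsequence either $k=O(\sqrt d)$ or $r/k$ stays away from zero. The minimax risk is nondecreasing in $\rho$. So it stays away from zero, by the end of Step 4 or by (11). If $\tau\to0$, part 2 applies.

For the local statement, the directions $b(\beta)$ with $\beta$ in the open set contain a cap $\mathcal C$ of projective space. Let $\mathcal C'$ be a concentric cap whose radius is smaller by $\delta$, and let $|\cdot|$ denote uniform measure. Under the orbit prior of Step 3, LIML minimizes the posterior loss at almost every $R$. So every estimator satisfies
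$$\mathbb E[\ell(\hat b,b)\mathbb 1\{\hat b^{\rm L}\in\mathcal C'\}]\ge\mathbb E[\ell(\hat b^{\rm L},b)\mathbb 1\{\hat b^{\rm L}\in\mathcal C'\}]=|\mathcal C'|\operatorname{Risk}(\hat b^{\rm L}),$$
where the equality uses rotation invariance. The left side is at most
$$|\mathcal C|\sup_{b\in\mathcal C}\operatorname{Risk}(\hat b)+\mathbb P\{\theta(\hat b^{\rm L},b)\ge\delta\}.$$
Since $t\to0$, the Davis–Kahan inequality and (12) bound the probability by a constant times $(k+d)^2/k^4$, which is $o(\tau)$. Step 3 gives $\operatorname{Risk}(\hat b^{\rm L})\ge(1-o(1))\tau$. Letting $\delta\downarrow0$ proves the claim. ∎

### B.6 Proof of Corollary 4.2

Let $\nu$ be the minimum of the ratio, so that $|\nu|\le C|\lambda_1(Q)|$. Constants may now depend on the eigenvalue bounds for $\hat\Omega$. The minimizer is a null vector of $Q-\nu\hat\Omega\succeq0$. It is therefore a bottom eigenvector of
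$$\tilde Q=Q-\nu(\hat\Omega-I).$$
We check that Steps 2 and 4 apply to $\tilde Q$.

In Step 4, $\lambda_1(Q)=O_p(s)$. So replacing $Q$ by $\tilde Q$ changes $\Xi$ by $o_p(1)$.

In Step 2, put $\xi=\|\Xi_V\|+\|\Xi_E\|$. When $h+\xi\le1$, (7) gives
$$Q\succeq A-h(A+rI)-\xi D\succeq-(r+\xi s)I,\qquad b^TQb\le r+2\xi s.$$
Hence $\|\tilde Q-Q\|\le C(r+\xi s)\|\hat\Omega-I\|$. Again $\Xi$ changes by $o_p(1)$, which settles the case $r/k\to c>0$.

If $r/k\to0$, work on the event $h+\xi\le\varepsilon$, whose complement has probability $o(\tau)$. There the modified $\Xi$ has norm at most $C\varepsilon$ for large $n$, so (10) holds with $C\varepsilon$ in place of $\varepsilon$. On this event, the change in $g$ has second moment at most
$$Cr^2/k+Ck\,\mathbb E[\xi^2\|\hat\Omega-I\|^2]=o(k\tau).$$
Here we used (8), the Cauchy–Schwarz inequality and bounded convergence. The upper bound is therefore unchanged.

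Finally, $(I-\Pi)\mathbf W-\mathbf V=(I-\Pi)(\boldsymbol\Delta+\mathbf E)-\Pi\mathbf V$ has expected squared Frobenius norm at most $n\rho+md$. This is $o(n)$ when $\rho\to0$, because $d\le hn$. On $\mathcal P_0$, the fourth moment bound gives $\mathbf V^T\mathbf V/n\to_pI$ uniformly. The residual covariance therefore converges to $I$. ∎
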